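# A short proof of Kemperman's structure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kemperman's description of the pairs of finite sets with $|A+B|=|A|+|B|-1$ in an arbitrary abelian group. Both directions are proved, including the case of a periodic sumset with a uniquely represented element. The only result quoted is Kneser's theorem. The main step is a majority argument showing that the sums lost in one Dyson transform all lie in a single coset. Hamidoune's hyper-atom theorem and Lev's dual form of Kemperman's theorem follow quickly.

## 1. Introduction

Throughout, $G$ is a nonzero abelian group and $A,B\subseteq G$ are finite and nonempty. We put
$$S=A+B,\qquad r(z)=|A\cap(z-B)|,$$
so $r(z)$ counts the representations $z=a+b$. The stabilizer of $X\subseteq G$ is $\operatorname{Stab}(X)=\{g:X+g=X\}$. The set $X$ is *aperiodic* if its stabilizer is zero, and *periodic* otherwise.

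**Kneser's theorem** ([9]; see [2] for a short proof). *If $H=\operatorname{Stab}(A+B)$, then*
$$|A+B|\ge |A+H|+|B+H|-|H|.$$

### The theorem

Call $(A,B)$ *admissible* if $S$ is aperiodic or $r(z)=1$ for some $z$. Call it *tight* if it is admissible and $|S|=|A|+|B|-1$. Following Kemperman, call it *elementary* if one of the following holds.

- **(E1)** $\min(|A|,|B|)=1$.
- **(E2)** $A$ and $B$ are arithmetic progressions with a common difference of order at least $|A|+|B|-1$.
- **(E3)** $A$ and $B$ each lie in a coset of a finite subgroup $F$, we have $|A|+|B|=|F|+1$, and exactly one $z$ has $r(z)=1$.
- **(E4)** $A$ is aperiodic and lies in a coset $R$ of a finite subgroup $F$, we have $B=g-(R\setminus A)$ for some $g$, and no $z$ has $r(z)=1$.

Let $H$ be a subgroup and $\phi:G\to G/H$ the quotient map. An *$H$-slice* of a set is a nonempty intersection of the set with an $H$-coset. A slice is *full* if it is the whole coset. A set is *$H$-quasi-periodic* if at most one of its slices is not full.

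We say that $(A,B)$ *splits over $H$ with core $(A_1,B_1)$* if $H\neq 0$, the sets $A_1,B_1$ are $H$-slices of $A,B$, and:

- all other $H$-slices of $A$ and $B$ are full;
- if $a\in A$, $b\in B$ and $a+b\in A_1+B_1+H$, then $a\in A_1$ and $b\in B_1$.

These are the usual quasi-periodic decompositions, with $\phi(A_1+B_1)$ uniquely represented in $\phi(A)+\phi(B)$.

**Theorem 1** (Kemperman [8, Theorem 5.1]). *The pair $(A,B)$ is tight if and only if it splits, with an elementary core, over a nonzero subgroup $H$ such that*
$$|\phi(A)+\phi(B)|=|\phi(A)|+|\phi(B)|-1. \tag{1}$$

### Earlier proofs

Kemperman's proof [8] is long and is regarded as difficult. Grynkiewicz [3, 4] and Lev [10] have given accounts and reformulations of the theorem.

Hamidoune [5, 6] developed an isoperimetric proof. Besides Kneser's theorem, it uses the structure of 1-atoms, 2-atoms and hyper-atoms, Menger's theorem, and a long count over cosets.

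The simplest proof we know of is due to Boothby, DeVos and Montejano [1], who prove Lev's version in the language of trios. Starting from Kneser's theorem, they develop a stability lemma for "beats", a purification procedure, and a theory of near and fringed sequences with its own minimal-counterexample arguments. These feed into a final induction.

### What is new

The contribution is the proof, which occupies Sections 2–5. It uses no atoms, trios, purification or approximate progressions.

A main difficulty in [1, 5, 6] is to pass from a set that differs from a union of $H$-cosets in fewer than $|H|$ points to one in which all these points lie in a single coset. Case 1 of Proposition 3 obtains the single coset directly: any coset containing an exceptional point contains more than half of them. Proposition 4 then passes from the sumset to the summands by counting the cosets that meet both $A$ and $z-B$.

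Several ingredients are borrowed:

- The plan of describing the sumset first, and the statement of Proposition 3, are Kemperman's [8, Theorem 2.1].
- The intersection–union transform is Dyson's. The four slices in Case 1 of Proposition 3 also appear in DeVos's proof of Kneser's theorem [2].
- Sidon sets, which end the proof of Proposition 3, play a similar role in [1].
- Lemma 2 is the standard deduction of the Kemperman–Scherk inequality. Estimate (6) is an Olson-type bound, derived as in [10, Corollary 1].

### The formulation in [5]

Theorem 2 of [5] is Theorem 1 with two alterations. Each makes the statement false, so we prove it in Kemperman's form.

First, [5] requires $|F|$ to be prime in (E3). In $\mathbb Z/6$, take $A=\{0,1,3\}$ and $B=\{0,1,2,3\}$. The values $r(0),\dots,r(5)$ are $2,2,2,3,2,1$, so the pair is tight. The set $B$ has two non-full slices for each proper nonzero subgroup, so the only possible core is $(A,B)$. As $A$ is not a progression, this pair is elementary only through (E3), with $|F|=6$.

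Second, [5] omits (1) as redundant. In $\mathbb Z\times\mathbb Z/2$, take $A=B=\{(0,0)\}\cup(\{1,3\}\times\mathbb Z/2)$. This pair splits over $\{0\}\times\mathbb Z/2$ with a core of type (E1). However, $|A+B|=11$ and $|A|+|B|-1=9$.

The other two principal results of [5] are also recovered. Its theorem on quasi-periodic decompositions is contained in Proposition 4, and its hyper-atom theorem is Corollary 6.

## 2. Preliminaries

We use the following observation about a finite set $X$ and an element $d\ne0$.

**(P)** *If $|X+\{0,d\}|\le|X|+1$, then $X$ is a union of $\langle d\rangle$-cosets and at most one progression of difference $d$.*

Indeed, the non-full $\langle d\rangle$-slices of $X$ break into maximal progressions, and each of these contributes one element to $(X+d)\setminus X$.

Given $z\in G$, put
$$W=A\cup(z-B),\qquad\text{so that}\qquad |W|=|A|+|B|-r(z).$$
Call an $H$-coset *mixed* if it meets both $A$ and $z-B$, and let $k$ be the number of mixed cosets. Then $k\ge1$ exactly when $z\in S+H$. The definition of splitting gives the following criterion.

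**(S)** *If $H\neq0$, exactly one coset $R$ is mixed, and all slices of $A$ and $z-B$ outside $R$ are full, then $(A,B)$ splits over $H$ with core $(A\cap R,\ B\cap(z-R))$.*

The condition on slices is automatic when $W+H=W$.

If $H$ is finite and $H=\operatorname{Stab}(S+H)$, then Kneser's theorem for $(A+H,B)$ and inclusion–exclusion give
$$|S+H|\ \ge\ |A+H|+|B+H|-|H|\ =\ |W+H|+(k-1)|H|. \tag{2}$$

**Lemma 2.** *An admissible pair satisfies $|S|\ge|A|+|B|-1$. A tight pair with $S$ periodic splits over $\operatorname{Stab}(S)$.*

*Proof.* If $S$ is aperiodic, use Kneser's theorem. Otherwise take $H=\operatorname{Stab}(S)$ and $z$ with $r(z)=1$. By (2),
$$|S|\ge|W+H|+(k-1)|H|\ge|W|=|A|+|B|-1.$$
Equality forces $k=1$ and $W+H=W$, so (S) applies. ∎

## 3. The sumset

**Proposition 3.** *Suppose that $S=A+B$ is aperiodic, $|S|=|A|+|B|-1$ and $|A|,|B|\ge2$. Then $S$ is a progression, or there is a subgroup $H\ne0$ such that $S$ is $H$-quasi-periodic and has a full $H$-slice.*

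*Proof.* The conclusion concerns only $S$. So among all pairs with sum $S$ that satisfy the hypotheses, choose one with $|A|$ minimal.

**Case 1: $2\le|(A+x)\cap B|<|A|$ for some $x$.** Translating $A$ and $S$, assume $x=0$. Put
$$I=A\cap B,\qquad J=A\cup B,\qquad P=I+J\subseteq S,\qquad E=S\setminus P,$$
and let $H=\operatorname{Stab}(P)$. Since $|I|+|J|=|S|+1$, minimality gives $E\ne\emptyset$.

If an $H$-coset $R$ meets $J$, then $|J+H|\ge|J|+|H|-|J\cap R|$. Kneser's theorem therefore gives $|P|\ge|I|+|J|-|J\cap R|$. That is,
$$|J\cap R|>|E|\quad\text{for every $H$-coset $R$ that meets $J$}. \tag{3}$$
In particular, $H\neq0$.

Let $E_1$ be any $H$-slice of $E$. Choose $a\in A$ and $b\in B$ with $a+b\in E_1$, and put $R=a+H$ and $R'=b+H$. As $P$ is a union of $H$-cosets, $E_1=S\cap(R+R')$. So $E_1$ contains $(A\cap R)+b$ and $a+(B\cap R')$, whence
$$|A\cap R|\le|E_1|,\qquad |B\cap R'|\le|E_1|.$$
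By the second inequality and (3), $R'$ contains an element $a'$ of $A$. Then $E_1$ also contains $a'+(B\cap R)$, so $|B\cap R|\le|E_1|$. Using (3) again,
$$|E|<|J\cap R|\le|A\cap R|+|B\cap R|\le2|E_1|.$$
Thus every slice of $E$ contains more than half of $E$. Hence there is only one slice, and $S=P\cup E$ has the required form.

Now suppose that Case 1 does not occur. Then every translate of $A$ that meets $B$ twice lies in $B$. With $X=\{x:A+x\subseteq B\}$, this says that
$$(B-a)\cap(B-a')=X\quad\text{for all distinct }a,a'\in A. \tag{4}$$

**Case 2: some $b\in B$ lies outside $A+X$.** Put $B'=B\setminus\{b\}$ and $P=A+B'$. An equation $a+b=a'+b'$ with $a,a'\in A$ and $b'\in B'$ would give $b-a'=b'-a\in X$ by (4), contrary to the choice of $b$. So $S$ is the disjoint union of $P$ and $A+b$, and $|P|=|S|-|A|=|B'|$.

It follows that $P=a+B'$ for every $a\in A$. Thus $P$ is a nonempty union of cosets of $H=\langle A-A\rangle\ne0$, while $A+b$ lies in one coset, as required.

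**Case 3: $B=A+X$.** Now $S=A+A+X$, so $X$ is aperiodic. We claim that $A$ is a Sidon set, that is, distinct unordered pairs from $A$ (repetition allowed) have distinct sums. Otherwise there are distinct $a,a'\in A$ and $t\ne0$ with $a+t,\,a'+t\in A$. Applying (4) to $a,a'$ and to $a+t,a'+t$ gives $X=X-t$, a contradiction.

By (4), two of the translates $B+a$ have exactly $|X|$ common elements. This and Kneser's theorem give
$$|S|\ge2|B|-|X|,\qquad |S|\ge|A+A|+|X|-1.$$
Adding these, we obtain $\binom{|A|+1}{2}=|A+A|\le2|A|-1$, which forces $|A|=2$.

Write $A=\{a,a+d\}$. By (P), the set $B$, and hence $S=a+B+\{0,d\}$, is a union of $\langle d\rangle$-cosets and at most one progression of difference $d$. This gives the conclusion. ∎

## 4. The summands

**Proposition 4.** *A tight pair that splits over no proper subgroup of $G$ is elementary.*

*Proof.* By (E1), we may assume $|A|,|B|\ge2$.

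**Case 1: $|G\setminus S|\le1$.** If $S\ne G$, let $z$ be the missing element. If $S=G$, then $S$ is periodic, and we choose $z$ with $r(z)=1$. Either way $|W|=|G|$, so $W=G$.

Suppose that no $z'\neq z$ has $r(z')=1$. Then (E3) holds if $S=G$. Otherwise (E4) holds, since $B=z-(G\setminus A)$ and $A$ inherits aperiodicity from $S=G\setminus\{z\}$.

So suppose that $r(z')=1$ with $d=z'-z\ne0$. Since $W=G$,
$$(z'-B)\setminus(z-B)\subseteq(z'-B)\cap A,$$
and the right side has one element. Thus (P) applies to $B$, and by symmetry to $A$.

Put $H=\langle d\rangle$. By (P), the sets $A$ and $z-B$ have at most two non-full $H$-slices between them. They also share at most one point. A mixed coset contains two non-full slices if it has no shared point, and at least one otherwise. Hence $k\le1$, and $k=1$ because $z'\in S$. By (S), the pair splits over $H$. So $H=G$, and (P) shows that (E2) holds.

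From now on $|G\setminus S|\ge2$. By Lemma 2, $S$ is aperiodic, and Proposition 3 leaves two cases.

**Case 2: $S$ is a progression of difference $d$.** Each of $A,B$ lies in a $\langle d\rangle$-coset. So the pair splits over $\langle d\rangle$, and $\langle d\rangle=G$.

The progression $S+\{0,d\}$ has $|S|+1<|G|$ terms. It is aperiodic, since a period must fix its unique last term. Kneser's theorem for $(A+\{0,d\},B)$ gives $|A+\{0,d\}|\le|A|+1$, and likewise for $B$. By (P), (E2) holds.

**Case 3: $S$ is $K$-quasi-periodic with a full slice, where $K\neq0$.** We derive a contradiction. The subgroup $K$ is finite and proper. The set $U=(S+K)\setminus S$ is a nonempty proper subset of one $K$-coset. Fix $z\in U$, so that $r(z)=0$ and $|W|=|S|+1$. We first find a proper nonzero subgroup $H$ such that
$$S+H=S\cup U,\qquad U\subseteq z+H,\qquad k\le1. \tag{5}$$

*If $S+K\ne G$,* take $H=\operatorname{Stab}(S+K)\supseteq K$. Then $S+H=S+K$, and (2) gives
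$$|S|+|U|\ge|S|+1+(k-1)|H|.$$
Since $|U|<|H|$, this proves (5).

*If $S+K=G$,* then $U=G\setminus S$ has at least two elements. Take $H=\langle U-z\rangle\subseteq K$. As $S$ is aperiodic, $U\ne z+H$, so $S+H=G$.

For a mixed coset $R$, put $A'=A\cap R$, $B'=B\cap(z-R)$ and $M=\operatorname{Stab}(A'+B')$. Since $A'+B'\subseteq(z+H)\setminus U$, the group $M$ is a proper subgroup of $H$. By the choice of $H$, the set $U+M$ contains at least two $M$-cosets. It lies in $z+H$ and misses $A'+B'$. So Kneser's theorem gives
$$|W\cap R|=|A'|+|B'|\le|A'+B'|+|M|\le|H|-|U+M|+|M|\le|H|-\tfrac12|U|. \tag{6}$$
Each mixed coset thus contains at least $|U|/2$ of the $|U|-1$ elements of $G\setminus W$. Hence $k\le1$, proving (5).

In both situations $k=1$, since $z\in S+H$. Let $a\in A$ lie in a coset that is not mixed. Then $a+H+B$ misses $z+H$, so by (5) it lies in $S$. Therefore $(A\cup(a+H))+B=S$, and Kneser's theorem gives
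$$|A\cup(a+H)|\le|S|-|B|+1=|A|.$$
So $a+H\subseteq A$. Symmetrically, the slices of $z-B$ outside the mixed coset are full. By (S), the pair splits over $H$, a contradiction. ∎

## 5. Proof of Theorem 1

**Lemma 5.** *Suppose that $(A,B)$ splits over $H$ with core $(A_1,B_1)$. Then $(A,B)$ is tight if and only if the core is tight and (1) holds.*

*Proof.* If $H$ is infinite, the core is $(A,B)$ and (1) is trivial. So let $H$ be finite. The set $S_1=A_1+B_1$ is a slice of $S$, all other slices of $S$ are full, and the elements of $S_1$ have the same representations in both pairs.

Suppose that the core is admissible. A uniquely represented element of $S_1$ remains so in $S$. If $S_1$ is aperiodic, it is the only non-full slice of $S$, so every period of $S$ preserves it and $S$ is aperiodic. Thus $(A,B)$ is admissible.

Conversely, suppose that $(A,B)$ is admissible. If $S$ is aperiodic, so is $S_1$, because $\operatorname{Stab}(S_1)\subseteq H$ stabilizes $S$. A uniquely represented element of $S$ that lies in $S_1$ also makes the core admissible. If a uniquely represented sum $a+b$ lies outside $S_1$, say with $a\notin A_1$, then $a+H\subseteq A$ forces $B\cap(b+H)=\{b\}$. Hence $B_1=\{b\}$, and again the core is admissible.

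Finally, write $e(A,B)=|A+B|-|A|-|B|+1$. Counting full slices gives
$$e(A,B)=e(A_1,B_1)+|H|\,e(\phi(A),\phi(B)).$$
The quotient pair has a uniquely represented sum. So when the core is admissible, both terms on the right are nonnegative by Lemma 2. The lemma follows. ∎

**Sufficiency.** By Lemma 5, it is enough to check that elementary pairs are tight. This is clear for (E1) and (E2). In (E3), $S$ is an $F$-coset by the pigeonhole principle.

In (E4), $S\subseteq g+F$. For $f\in F$, we have $g+f\notin S$ exactly when $f+(R\setminus A)$ misses $A$. This means $A+f=A$, that is, $f=0$. So $S=(g+F)\setminus\{g\}$, which is aperiodic and has $|A|+|B|-1$ elements.

**Necessity.** Let $(A,B)$ be tight. Every pair splits over $G$, so we may choose a splitting, over $H$ say, whose core minimizes $|A_1|+|B_1|$. By Lemma 5, the core is tight and (1) holds. If $|A_1|=1$, we are done.

Otherwise translate so that $0\in A_1\cap B_1$, and put $G_1=\langle A_1\cup B_1\rangle\subseteq H$. A splitting of $(A_1,B_1)$ over a proper subgroup of $G_1$ would have a strictly smaller core. It would also be a splitting of $(A,B)$ with that core, contrary to minimality. So Proposition 4, applied in $G_1$, shows that $(A_1,B_1)$ is elementary. ∎

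## 6. Two consequences

This section is not needed for Theorem 1. It recovers two related statements from the earlier work.

### Hyper-atoms

Let $A$ generate $G$, with $0\in A$ and $2|A|\le|G|+1$. Let $\kappa$ be the minimum of $|A+X|-|X|$ over finite nonempty $X$ with $A+X\ne G$. Taking $X=\{0\}$ shows that $\kappa\le|A|-1$.

If $X$ attains the minimum, then by Kneser's theorem so does $\operatorname{Stab}(A+X)$. A subgroup attaining the minimum has order at most $\kappa$, since $A$ meets at least two of its cosets. A largest such subgroup is called a *hyper-atom*.

**Corollary 6** (Hamidoune [5]; compare [7]). *Let $H$ be a hyper-atom, $\bar G=G/H$ and $\bar A=\phi(A)$.*

1. *Either $\bar A$ is a progression, or $|\bar A+X|\ge\min(|\bar G|-1,\,|\bar A|+|X|)$ for every finite $X\subseteq\bar G$ with $|X|\ge2$.*
2. *If $X\subseteq\bar G$ is finite, $|\bar A+X|=|\bar A|+|X|-1$ and $y\in\bar A$, then $|(\bar A\setminus\{y\})+X|\ge|\bar A|+|X|-2$.*

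*Proof.* We have $|\bar A|\ge2$. From $(|\bar A|-1)|H|=\kappa<|G|/2$ we get $|\bar A|-1<|\bar G|/2$.

No finite proper nonzero subgroup $K$ of $\bar G$ satisfies $|\bar A+K|\le|\bar A|+|K|-1$. Otherwise $\bar A+K\ne\bar G$, and the preimage of $K$ would attain $\kappa$, contradicting the choice of $H$. Since $\bar A$ also lies in no proper coset, it is not quasi-periodic for any proper nonzero subgroup. By Proposition 4, every tight pair $(\bar A,X)$ is elementary.

Suppose that $X$ violates the inequality in part 1. Kneser's theorem and the preceding paragraph show that $\bar A+X$ is aperiodic and that $(\bar A,X)$ is tight. Type (E1) is excluded. Types (E3) and (E4) would force $F=\bar G$ and $|\bar A+X|\ge|\bar G|-1$. So (E2) holds, and $\bar A$ is a progression.

If part 2 fails, then $\bar A+X$ has two uniquely represented elements $y+x$ and $y+x'$. The pair is then tight, and it can only have type (E2) with $|X|\ge2$. But in that case only the two end terms are uniquely represented, and they use different elements of $\bar A$. This is a contradiction. ∎

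### Lev's form

**Corollary 7** (Lev [10, Theorem 2]). *A tight pair that is not elementary splits, with a tight core, over a finite proper subgroup $H$ such that $(\phi(A),\phi(B))$ is elementary.*

*Proof.* By Theorem 1, a tight non-elementary pair splits over some finite proper subgroup $H$. Any core is tight by Lemma 5. Suppose that the quotient pair $(\bar A,\bar B)$ is elementary for no such $H$. Then always $|\bar A|,|\bar B|\ge2$, so $|H|<|A|$ and we may take $H$ maximal.

Let $a\in\bar A$ and $b\in\bar B$ be the images of the core, so that $a+b$ is uniquely represented. No splitting of $(\bar A,\bar B)$ over a finite proper subgroup has both $a$ and $b$ in its core, since it would lift to a splitting of $(A,B)$ over a larger subgroup.

However, $(\bar A,\bar B)$ is tight and non-elementary, so it splits over some finite proper $K$. Say $a$ is outside the core. As in Lemma 5, $\{b\}$ is then the core slice of $\bar B$, so $B'=\bar B\setminus\{b\}$ is a nonempty union of $K$-cosets.

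Put $P=\bar A+B'$, $L=\operatorname{Stab}(P)\supseteq K$ and $A'=\bar A\cap(a+L)$. Since $a+b\notin P$, the coset $a+b+L$ misses $P$, and the finite subgroup $L$ is proper. By Kneser's theorem,
$$|\bar A|+|B'|=|\bar A+\bar B|\ge|A'|+|P|\ge\bigl(|A'|+|\bar A+L|-|L|\bigr)+|B'+L|.$$
This forces $\bar A\setminus A'$ and $B'$ to be unions of $L$-cosets. So $(\bar A,\bar B)$ splits over $L$ with core $(A',\{b\})$, a contradiction. ∎
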